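\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Geo}{\mathrm{Geo}_{-1}}
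\DeclareMathOperator*{\colim}{colim}

\title{When Grothendieck topologies classify all $\infty$-subtoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small $\infty$-categories over which every left exact localization of presheaves is given by a Grothendieck topology. First, we show that a poset has this property if and only if it contains no infinite descending ladder. The locale of Dugger, Hollander and Isaksen is therefore the only minimal obstruction among posets. Second, we classify the cotopological localizations of this obstruction: they are the Bousfield localizations of spectra. Third, we determine the homotopy categories which guarantee the property, and show that it fails for a finite ordinary category. Lastly, we show that the topology of effective epimorphisms on a non-trivial $\infty$-topos never has a small presentation. This answers questions of Stenzel.
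\end{abstract}

\section{Introduction}

The subtoposes of an ordinary presheaf topos correspond bijectively to the Grothendieck topologies on its base. For presheaves of spaces on a small $\infty$-category $\C$, Grothendieck topologies account only for the topological localizations \cite[Section 6.2.2]{htt}. Several larger notions have been designed to capture the others, among them left exact modalities \cite{abfj,rss}, lex modulators \cite{as}, and geometric kernels and higher Lawvere-Tierney operators \cite{stenzel}. They describe all subtoposes in principle. They do not tell us over which $\C$ they are needed, or what the additional subtoposes are.

Let us call $\C$ \emph{tame} if every left exact reflective localization of $\hat{\C}$ is topological. In \cite[Section 5.3]{stenzel}, Stenzel studies the tameness of $\infty$-groupoids, complete linear orders and a few other examples. He contrasts them with the locale $2^{S^\infty}$ of Dugger, Hollander and Isaksen (\cite[Appendix A]{dhi}, \cite[Section 11.3]{rezk}), whose $\infty$-topos $\D$ of sheaves is not hypercomplete. He asks how complicated $\C$ must be in order not to be tame, and whether this example is in some sense minimal.

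A \emph{ladder} in a poset is an infinite configuration
\[m_0\;>\;a_0,b_0\;>\;m_1\;>\;a_1,b_1\;>\;m_2\;>\;\dots\]
in which $a_n$ and $b_n$ are incomparable for each $n$. Our main result answers both questions completely for posets.

\begin{theorem}\label{thmmain}
For a poset $P$ of any cardinality, the following are equivalent.
\begin{enumerate}
\item Every left exact reflective localization of $\hat{P}$ is topological.
\item Every subtopos of $\hat{P}$ is hypercomplete.
\item No subtopos of $\hat{P}$ is equivalent to $\D$.
\item $P$ contains no ladder.
\item Every Grothendieck topology on $P$ underlies fewer than $2^{\aleph_0}$ subtoposes of $\hat{P}$.
\end{enumerate}
\end{theorem}

That a ladder is an obstruction is essentially contained in \cite{dhi,rezk}. The point is that there is no other. The usual criteria for hypercompleteness bound a dimension (\cite[Section 7.2]{htt}, \cite{cm}), whereas Theorem~\ref{thmmain} assumes neither finite dimension nor the existence of meets. We prove the equivalence of its first four conditions in Section~\ref{secposets}. The fifth comes from the following classification, proved in Section~\ref{secladder}.

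\begin{theorem}\label{thmladder}
The accessible cotopological localizations of $\D$ are in bijection with the localizing subcategories of the $\infty$-category of spectra that are generated by a set.
\end{theorem}

There is thus a sharp dichotomy for posets. Either Grothendieck topologies classify all subtoposes, or the subtoposes belonging to one single topology include a copy of all accessible Bousfield localizations of spectra.

In Section~\ref{secgeneral} we turn to arbitrary small $\infty$-categories. Say that $\C$ is \emph{Artinian} if it contains no infinite sequence $\dots\to c_2\to c_1\to c_0$ of non-invertible arrows. This turns out to be the only reason for tameness that can be read off from a finite truncation of $\C$.

\begin{theorem}\label{thmartin}
For a small $\infty$-category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ is Artinian.
\item Every small $\infty$-category with the same homotopy category as $\C$ is tame.
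\item For some $n\geq 1$, every small $\infty$-category with the same homotopy $n$-category as $\C$ is tame.
\end{enumerate}
\end{theorem}

We do not obtain a criterion for the tameness of an individual $\infty$-category in general. Ladders are not the only obstruction there: Proposition~\ref{propfinite} exhibits a finite ordinary category which is not tame.

The implication $1\Rightarrow 2$ in Theorem~\ref{thmartin} parallels known results on rigid topologies on ordinary categories \cite{lind,marques}. Our proof of the converse borrows the idea of T-nilpotence from Bass \cite{bass}. The finite example is modelled on the singularity category of the dual numbers, as seen from their Auslander algebra \cite{ky}.

Section~\ref{secgeo} treats the largest natural Grothendieck site, an $\infty$-topos $\E$ with the topology $\Geo$ of jointly effective epimorphic families. The failure of the topological Comparison Lemma is shown in \cite[Section 6]{stenzel} by means of $\D$, and it is left open there whether $(\E,\Geo)$ has a small presentation. It never does, not even for $\E=\Spc$.

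\begin{theorem}\label{thmgeo}
Let $\E$ be a non-trivial $\infty$-topos. There is no functor $\C\to\E$ from a small $\infty$-category such that the restriction $\Sh_{\Geo}(\E)\to\hat{\C}$ is conservative.
\end{theorem}

\begin{notation}
We write $\Spc$ for the $\infty$-category of spaces, $\Sp$ for that of spectra, $\hat{\C}$ for presheaves of spaces, $y$ for the Yoneda embedding and $h\C$ for the homotopy category. A \emph{subtopos} is the full subcategory of local objects of an accessible left exact localization. When a subtopos of $\hat{\C}$ is fixed, $[c]$ denotes the reflection of $yc$ into it.
\end{notation}

\section{Preliminary notions}

A map in an $\infty$-topos is \emph{$\infty$-connected} if it and all its iterated diagonals are effective epimorphisms. Left exact left adjoints preserve such maps. The $\infty$-topos is \emph{hypercomplete} if all of them are equivalences, and a left exact localization is \emph{cotopological} if it inverts only $\infty$-connected maps. The sieves inverted by a left exact localization of $\hat{\C}$ form its \emph{underlying} Grothendieck topology. A cotopological localization does not change this topology, since an $\infty$-connected monomorphism is invertible.

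The first lemma restates the factorization of \cite[Proposition 6.5.2.19]{htt}. We include the proof because we do not assume accessibility in the definition of tameness.

\begin{lemma}\label{lemtame}
For a small $\infty$-category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ is tame.
\item $\Sh_J(\C)$ is hypercomplete for every Grothendieck topology $J$.
\item Every subtopos of $\hat{\C}$ is hypercomplete.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a left exact reflective localization with underlying topology $J$. It factors through $\Sh_J(\C)$. If $L$ inverts $f$, then it inverts each iterated diagonal of $f$, and hence the inclusion of the image of that diagonal. A monomorphism inverted by $L$ pulls back to a $J$-covering sieve over every representable. Therefore $f$ becomes $\infty$-connected in $\Sh_J(\C)$. Assuming 2, it follows that $L$ is $J$-sheafification, which gives 1 and 3. Clearly 3 implies 2. Finally, the hypercompletion of $\Sh_J(\C)$ has underlying topology $J$. If it is topological, it equals $\Sh_J(\C)$. So 1 implies 2.
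\end{proof}

\begin{lemma}\label{lemperm}
Let $\C$ be a small $\infty$-category and $P$ a poset.
\begin{enumerate}
\item If $\C'\subseteq\C$ is a full subcategory, right Kan extension identifies $\hat{\C'}$ with a subtopos of $\hat{\C}$.
\item If all slices $\C_{/c}$ are tame, then $\C$ is tame.
\item Let $\X\subseteq\hat{P}$ be a subtopos and $D\subseteq P$ a downset such that $P\setminus D$ is tame. An $\infty$-connected map $f$ in $\X$ is an equivalence if $f\times[q]$ is one for all $q\in D$.
\item A subtopos of $\hat{\C}$ is hypercomplete if every $\infty$-connected map with codomain of the form $[c]$ has a section.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part 1, restriction is left exact and its right adjoint is fully faithful and accessible. For Part 2, let $\X\subseteq\hat{\C}$ be a subtopos. Then $\X_{/[c]}$ is a subtopos of $\widehat{\C_{/c}}$, and the pullback functors $\X\to\X_{/[c]}$ are jointly conservative.

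For Part 3, let $U=\bigvee_{q\in D}[q]$. By assumption $f$ is an equivalence on the open subtopos $\X_{/U}$. The complementary closed subtopos consists of the $F\in\X$ with $F(q)\simeq\ast$ for all $q\in D$. It is therefore a subtopos of $\widehat{P\setminus D}$, and so is hypercomplete. The restrictions to an open subtopos and to its closed complement are jointly conservative \cite[Lemma A.5.11]{ha}.

For Part 4, let $A\to B$ be $\infty$-connected. The hypothesis, applied to base changes of its iterated diagonals, shows that $A(c)\to B(c)$ and all its iterated diagonals are surjective on $\pi_0$. So $A(c)\to B(c)$ is an equivalence.
\end{proof}

\section{Sheaf theories over posets}\label{secposets}

We will filter a poset without ladders by an ordinal rank whose layers are trees. We start with the trees.

\subsection{Trees}

By a \emph{tree} we mean a poset in which every set $\{t\mid t\geq q\}$ is linearly ordered. We impose no well-foundedness in either direction. In a tree, incomparable elements have no common lower bound.

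\begin{proposition}\label{proptree}
Every tree is tame.
\end{proposition}
\begin{proof}
Slices of trees are trees with a greatest element. By Lemma~\ref{lemtame} and Lemma~\ref{lemperm}.4, it thus suffices to prove the following. If $T$ is a tree with greatest element $1$, $J$ is a topology on $T$ and $F$ is an $\infty$-connected $J$-sheaf, then $F(1)\neq\emptyset$.

The objects $[q]$ are subterminal in $\Sh_J(T)$, and $[q]\wedge[q']$ is initial whenever $q$ and $q'$ are incomparable. For $I\subseteq T$ let $[I]=\bigvee_{q\in I}[q]$. For a subterminal object $W$ we write $F(W)=\Map(W,F)$.

As $F\to 1$ is an effective epimorphism, $S=\{q\mid F(q)\neq\emptyset\}$ is a covering sieve on $1$. Since $T$ is a tree, having a common upper bound in $S$ is an equivalence relation on $S$. Its classes $S_i$ are disjoint directed downsets, so
\[F(1)\simeq\prod_i F([S_i]).\]
Fix $i$ and $q_0\in S_i$, and let $C=\{q\in S_i\mid q\geq q_0\}$. This is a cofinal chain in $S_i$. It remains to show that $F([S_i])=F([C])\simeq\lim_{q\in C}F(q)$ is non-empty.

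A \emph{cut} is a non-empty proper initial segment $I\subset C$. It determines the filter
\[\Phi_I=\{t\in T\mid t\geq q\text{ for some }q\in C\setminus I\}.\]
Call $I$ \emph{prime} if every covering sieve on an element of $\Phi_I$ meets $\Phi_I$. In that case the left exact cocontinuous functor $G\mapsto\colim_{q\in C\setminus I}G(q)$ on $\hat{T}$ inverts all covering sieves. So it is a point of $\Sh_J(T)$, and consequently
\begin{equation}\label{eqstalk}
\colim_{q\in C\setminus I}F(q)\simeq\ast\qquad\text{for every prime cut }I.
\end{equation}

\emph{Case 1: every element of $C$ lies in a prime cut.} Let $\bar{C}$ be the linear order obtained from $C$ by inserting each prime cut $I$ between $I$ and $C\setminus I$. Extend $F|_C$ to a presheaf $\bar{F}$ on $\bar{C}$ by left Kan extension. The value $\bar{F}(I)$ is the colimit in (\ref{eqstalk}), so it is contractible. Both $C$ and the set of prime cuts are cofinal in $\bar{C}$. Hence
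\[\lim_{q\in C}F(q)\simeq\lim_{\bar{C}}\bar{F}\simeq\lim_{I\text{ prime}}\bar{F}(I)\simeq\ast.\]

\emph{Case 2: some $q_1\in C$ lies in no prime cut.} We claim that for each cut $I$ containing $q_1$ there are $q\in C\setminus I$ and a subterminal object $W$ such that
\begin{equation}\label{eqsplit}
[q]=[I]\sqcup W.
\end{equation}
Since $I$ is not prime, some element of $\Phi_I$ has a covering sieve disjoint from $\Phi_I$. By pulling back, we obtain such a sieve $R$ on an element $q\in C\setminus I$. Suppose that $r\in R$ is comparable with some $q'\in I$. Either $r\leq q'$, or $q_0\leq q'\leq r\leq q$. In the latter case $r\in C$, and then $r\in I$ because $r\notin\Phi_I$. In both cases $[r]\leq[I]$. Every other $r\in R$ satisfies $[r]\wedge[I]=\emptyset$. Taking $W$ to be the join of these other $[r]$ proves (\ref{eqsplit}).

We now exhaust $C$ by transfinite recursion. Let $I_0=C_{\leq q_1}$ and $W_0=[q_1]$. If $I_\alpha\neq C$, apply (\ref{eqsplit}) to write $[q]=[I_\alpha]\sqcup W_{\alpha+1}$, and set $I_{\alpha+1}=C_{\leq q}$. At limit ordinals take unions. The $I_\alpha$ increase strictly until they reach $C$. This exhibits $[C]$ as a disjoint join, hence a coproduct, of subterminal objects $W_\alpha$, each lying below $[q]$ for some $q\in C$. Since $C\subseteq S$, every $F(W_\alpha)$ is non-empty. So is their product $F([C])$.
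\end{proof}

\subsection{Posets without ladders}

For elements of a poset $P$, write $q\prec p$ if there are incomparable $a,b$ with $q\leq a,b\leq p$. Equivalently, $q\leq p$ and the interval between $q$ and $p$ is not a chain. Ladders give rise to infinite sequences $m_0\succ m_1\succ\dots$ and conversely. So $P$ contains no ladder if and only if $\prec$ is well-founded.

\begin{theorem}\label{thmnoladder}
A poset which contains no ladder is tame.
\end{theorem}
\begin{proof}
Define the ordinal $\rho(p)=\sup\{\rho(q)+1\mid q\prec p\}$. The function $\rho$ is monotone, because $q\prec p\leq p'$ implies $q\prec p'$. By Lemma~\ref{lemperm}.2 it suffices to show that each $P_{\leq p}$ is tame. We use induction on $\rho(p)$.

The set $D=\{q\leq p\mid\rho(q)<\rho(p)\}$ is a downset of $P_{\leq p}$. If $q\in P_{\leq p}\setminus D$, then $q\not\prec p$, so the interval between $q$ and $p$ is a chain. Thus $P_{\leq p}\setminus D$ is a tree, and is tame by Proposition~\ref{proptree}.

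Let $f$ be an $\infty$-connected map in a subtopos $\X\subseteq\widehat{P_{\leq p}}$. For $q\in D$, the slice $\X_{/[q]}$ is a subtopos of $\widehat{P_{\leq q}}$. It is hypercomplete by induction, so $f\times[q]$ is an equivalence. By Lemma~\ref{lemperm}.3, $f$ is an equivalence.
\end{proof}

Let $\Lambda=\{m_n,a_n,b_n\mid n\geq 0\}$ be the poset underlying a ladder, so that ladders in $P$ are the full embeddings $\Lambda\to P$. Adjoining a least element to $\Lambda$ gives the frame $2^{S^\infty}$, in which $a_n\vee b_n=m_n$ and $a_n\wedge b_n=m_{n+1}$. Accordingly, $\D\subseteq\hat{\Lambda}$ is the $\infty$-topos of sheaves for the topology whose only proper covering sieves are those generated by $a_n,b_n\leq m_n$. Its objects are the presheaves $F$ with
\begin{equation}\label{eqD}
F(m_n)\xrightarrow{\ \simeq\ }F(a_n)\times_{F(m_{n+1})}F(b_n)\qquad\text{for all }n.
\end{equation}
It is not hypercomplete; see Lemma~\ref{lemspectra} below.

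\begin{proof}[Proof of Theorem~\ref{thmmain}]
Conditions 1 and 2 are equivalent by Lemma~\ref{lemtame}, and 2 implies 3 because $\D$ is not hypercomplete. If $P$ contains a ladder, then $\D\subseteq\hat{\Lambda}\subseteq\hat{P}$ is a subtopos by Lemma~\ref{lemperm}.1. So 3 implies 4. Theorem~\ref{thmnoladder} says that 4 implies 1.

Clearly 1 implies 5. Finally, suppose that $P$ contains a ladder. All cotopological localizations of $\D\subseteq\hat{P}$ have the same underlying topology on $P$. For different sets $A$ of primes, the Moore spectra $\mathbb{S}/\ell$ with $\ell\in A$ generate different localizing subcategories of $\Sp$. By Theorem~\ref{thmladder}, whose proof does not use condition 5, this gives $2^{\aleph_0}$ subtoposes with one underlying topology. So 5 implies 4.
\end{proof}

\begin{example}
Every linear order is tame, and so is its product with any finite poset. The poset $\mathbb{N}\times\mathbb{N}$ is tame. Its opposite is not, as it contains the ladder $m_n=(n,n)$, $a_n=(n+1,n)$, $b_n=(n,n+1)$.
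\end{example}

\begin{corollary}
Let $\C$ be a small $\infty$-category in which every arrow is a monomorphism. Then every left exact localization of every slice of $\hat{\C}$ is topological if and only if none of the posets $\C_{/c}$ contains a ladder.
\end{corollary}
\begin{proof}
The slice $\hat{\C}_{/X}$ is the $\infty$-category of presheaves on $\C_{/X}$, and every slice of $\C_{/X}$ is a slice of $\C$. Apply Theorem~\ref{thmmain} and Lemma~\ref{lemperm}.2.
\end{proof}

\section{Sheaf theories over the ladder}\label{secladder}

The topology defining $\D$ is subcanonical, so we regard the elements of $\Lambda$ as subterminal objects of $\D$. Call the elements $a_n$ and $b_n$ \emph{irreducible}. They have no proper covers, and every element is covered by irreducible ones. Hence a map in $\D$ is an effective epimorphism if and only if it is surjective on $\pi_0$ at all irreducible elements. It is $\infty$-connected if and only if it is an equivalence at all of them. By (\ref{eqD}), finite limits and filtered colimits in $\D$ are computed pointwise.

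The next lemma makes the usual proof that $\D$ is not hypercomplete functorial.

\begin{lemma}\label{lemspectra}
There is a functor $\Sp\to\D$, $E\mapsto F_E$, with
\[F_E(m_n)=\Omega^\infty\Sigma^nE,\qquad F_E(a_n)=F_E(b_n)=\ast.\]
It preserves finite limits and filtered colimits. For every $v\in\Lambda$, the functor $E\mapsto F_E\times v$ is an equivalence from $\Sp$ to the $\infty$-category of pointed $\infty$-connected objects of $\D_{/v}$. If $v$ is irreducible, every $\infty$-connected object of $\D_{/v}$ admits a point.
\end{lemma}
\begin{proof}
The poset $\Lambda$ is a sequence of squares glued end to end, and this gluing is a colimit of $\infty$-categories. A pointed presheaf $F$ which is contractible at the irreducible elements is thus the same as a sequence of pointed spaces $F(m_n)$ with maps $F(m_n)\to\Omega F(m_{n+1})$. It satisfies (\ref{eqD}) exactly when these maps are equivalences. So the pointed $\infty$-connected objects of $\D$ form the limit of the tower $\dots\xrightarrow{\Omega}\Spc_\ast\xrightarrow{\Omega}\Spc_\ast$, which is $\Sp$. Over $v$ we obtain in the same way the limit of a tail of this tower. The preservation properties are checked pointwise. If $v$ is irreducible, an $\infty$-connected object over $v$ has contractible value at $v$.
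\end{proof}

Let $\X\subseteq\D$ be an accessible cotopological localization with reflector $L$, and put
\[\K(\X)=\{E\in\Sp\mid LF_E\simeq 1\}.\]
This class is closed under finite limits and filtered colimits by Lemma~\ref{lemspectra}. It is closed under suspension, because $LF_{\Sigma E}$ is pointed and connected with loop object $LF_E$. So $\K(\X)$ is a localizing subcategory.

\begin{lemma}\label{lemdetermined}
Let $f\colon A\to B$ be an $\infty$-connected map in $\D$. There is a set $\G_f$ of spectra such that, for every $\X$ as above, $L$ inverts $f$ if and only if $\G_f\subseteq\K(\X)$.
\end{lemma}
\begin{proof}
The maps $u\to B$ with $u$ irreducible are jointly effective epimorphic. So $L$ inverts $f$ if and only if it inverts the base changes of $f$ along all of them. By Lemma~\ref{lemspectra}, each such base change has the form $F_E\times u\to u$. Let $\G_f$ be the set of spectra $E$ obtained in this way.

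It remains to see that $L$ inverts $F_E\times u\to u$ if and only if it inverts $F_E\to 1$. One direction holds by left exactness. For the other, apply Lemma~\ref{lemperm}.3 to the $\infty$-connected map $LF_E\to 1$ and the downset $\Lambda_{\leq u}$. The complement of this downset is a finite poset, which is tame by Theorem~\ref{thmnoladder}.
\end{proof}

For a set $\G$ of spectra, let $\Loc(\G)$ be the localizing subcategory it generates. Let $\X_\G\subseteq\D$ be the left exact localization generated by the maps $F_E\to 1$ with $E\in\G$. It is cotopological. We will use the following description of local objects (\cite[Theorem 4.3.3]{abfj}, see also \cite{as}): an object lies in the left exact localization generated by a set $\Sigma$ of maps if and only if it is local with respect to all base changes of all iterated diagonals of maps in $\Sigma$.

\begin{lemma}\label{lemrealize}
We have $\K(\X_\G)=\Loc(\G)$.
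\end{lemma}
\begin{proof}
The left hand side is localizing and contains $\G$, so it contains $\Loc(\G)$. For the converse, let $Z$ be a spectrum right orthogonal to $\Loc(\G)$. We claim that $F_Z\in\X_\G$.

Let $A\to B$ be a base change of the $k$-th diagonal $F_E\to F_E^{S^{k-1}}$, where $E\in\G$ and $k\geq 0$. We must show that $F_Z$ is local with respect to $A\to B$. Since colimits are universal, we may assume that $B=v\in\Lambda$.

We may also assume that $A\to v$ has a section. For irreducible $v$ this is automatic. The object $m_n$ is the pushout $a_n\sqcup_{m_{n+1}}b_n$, so a map $A\to m_n$ is the pushout of its base changes to $a_n$, $m_{n+1}$ and $b_n$. All three have sections, since $m_{n+1}\leq a_n$.

Given a section, the map $v\to F_E^{S^{k-1}}$ factors through $F_E$. So $A$ is the $k$-fold loop object of $F_E\times v$ at some point. As $F_E$ is a group object, translation gives $A\simeq F_{\Omega^kE}\times v$. Evaluation at the base point
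\[\Map(F_{\Omega^kE}\times v,F_Z)\longrightarrow\Map(v,F_Z)\]
is a map of loop spaces, and is a retraction of the map induced by $A\to v$. Its fiber is the space of pointed maps over $v$. By Lemma~\ref{lemspectra} this is $\Map_{\Sp}(\Omega^kE,Z)$, which is contractible. So both maps are equivalences, and the claim follows.

Now let $E\in\K(\X_\G)$. By the claim, $\Map(F_E,F_Z)\simeq\Map(1,F_Z)$. So the space $\Map_{\Sp}(E,Z)$ of pointed maps is contractible. This holds for all $Z$ right orthogonal to $\Loc(\G)$. Since $\G$ is a set, it follows that $E\in\Loc(\G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmladder}]
By Lemma~\ref{lemdetermined}, we have $\X\subseteq\X'$ if and only if $\K(\X)\supseteq\K(\X')$. In particular $\K$ is injective. Every $\X$ is generated by a set of $\infty$-connected maps $f$. By the same lemma, $\X=\X_\G$ for the union $\G$ of the corresponding sets $\G_f$. By Lemma~\ref{lemrealize}, the image of $\K$ therefore consists exactly of the subcategories $\Loc(\G)$.
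\end{proof}

\section{Sheaf theories over $\infty$-categories}\label{secgeneral}

\subsection{The Artinian condition}

Recall that sieves and Grothendieck topologies on $\C$ are the same as those on $h\C$ \cite[Remark 6.2.2.3]{htt}. Being Artinian also depends only on $h\C$. So $1\Rightarrow 2$ in Theorem~\ref{thmartin} is the next proposition, and $2\Rightarrow 3$ is the case $n=1$.

\begin{proposition}
An Artinian $\infty$-category is tame.
\end{proposition}
\begin{proof}
Let $A\to B$ be an $\infty$-connected map of $J$-sheaves. We show that $A(c)\to B(c)$ is an equivalence by well-founded induction along non-invertible arrows. If $c$ has a proper covering sieve $R$, then all arrows in $R$ are non-invertible. The map is then a limit over $R$ of equivalences. If $c$ has no proper covering sieve, evaluation at $c$ takes effective epimorphisms to surjections on $\pi_0$. Applying this to all iterated diagonals of $A\to B$ gives the claim.
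\end{proof}

For the remaining implication, assume that $\C$ is not Artinian and fix $n\geq 1$. We construct an $\infty$-category $\C'$ which has the same homotopy $n$-category as $\C$ and is not tame.

\subsubsection*{The topology}

Let $O\neq\emptyset$ be the set of objects at which an infinite sequence of non-invertible arrows ends. Every object of $O$ receives a non-invertible arrow from an object of $O$. Say that a sieve $R$ on $c$ is \emph{covering} if for every $g\colon c'\to c$ with $c'\in O$ there is $f\colon c''\to c'$ with $c''\in O$ and $gf\in R$. This is a variant of the dense topology, and the axioms of a Grothendieck topology are verified directly. Call it $J$. Let $O'\subseteq O$ consist of the objects of $O$ which have a proper covering sieve.

\begin{lemma}\label{lemdense}
Every object of $O$ receives an arrow from an object of $O'$.
\end{lemma}
\begin{proof}
Let $d\in O\setminus O'$. We first show that every $h\colon d'\to d$ with $d'\in O$ has a section. Let $R$ be the sieve generated by $h$. Let $R'$ be the sieve of arrows $g$ such that $gf\notin R$ for all $f$ with domain in $O$. Then $R\cup R'$ is covering, so it contains $1_d$. But $1_d\notin R'$, because $h\in R$. Hence $1_d\in R$.

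Now let $c\in O$ and choose a non-invertible $h\colon c_1\to c$ with $c_1\in O$. If neither $c$ nor $c_1$ were in $O'$, then $h$ would have a section which itself has a section. This would make $h$ invertible.
\end{proof}

\subsubsection*{The $\infty$-category}

Let $[1]_K$ be the $\infty$-category freely generated by a space $K$ of arrows from one object to another. Choose a representative $f\colon[1]\to\C$ of each arrow of $h\C$. Let $\C'$ be obtained from $\C$ by pushing out the base point inclusion $[1]\to[1]_{S^n}$ along all of these. The homotopy $n$-category functor is a left adjoint and inverts $[1]\to[1]_{S^n}$. So $\C\to\C'$ induces an equivalence of homotopy $n$-categories, and we may regard $J$ as a topology on $\C'$.

Let $\mathrm{D}(\Q)$ be the derived $\infty$-category of $\Q$. By construction, a presheaf $N\colon(\C')^{op}\to\mathrm{D}(\Q)$ is a presheaf on $\C$ together with an arbitrary map
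\[\gamma_f\colon N(c)[n]\longrightarrow N(c')\]
for each chosen $f\colon c'\to c$. Here $\gamma_f$ is the action of the fundamental class of the sphere attached at $f$, and it is natural in $N$. For a finite sequence $w$ of composable arrows between objects of $O'$, let $\gamma_w$ be the composite of the corresponding operators.

\begin{definition}
The presheaf $N$ is \emph{negligible} if for every $c\in O'$ and every $x\in\pi_\ast N(c)$ there is such a sequence $w$, ending at $c$, with $\gamma_w(x)=0$.
\end{definition}

\begin{lemma}\label{lemnegl}
A presheaf $N\colon(\C')^{op}\to\mathrm{D}(\Q)$ whose $J$-sheafification is zero is negligible.
\end{lemma}
\begin{proof}
Negligible presheaves are closed under shifts. They are closed under direct sums, since the finitely many components of an element can be killed one after another. They are also closed under extensions $N'\to N\to N''$. Indeed, first kill the image of $x$ in $N''$, then lift the resulting element to $N'$ and kill the lift. So they form a localizing subcategory.

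The kernel of sheafification is the localizing subcategory generated by the cofibers $N_R=\Q[yc]/\Q[R]$, for covering sieves $R$ on objects $c$. We have
\[\pi_\ast N_R(c')=\bigoplus_{g\notin R}H_\ast\bigl(\C'(c',c)_g;\Q\bigr),\]
where the sum runs over the components of $\C'(c',c)$ not contained in $R$. The operator $\gamma_f$ is induced by composition. So it maps the summand of $g$ into that of $gf$, and to zero if $gf\in R$. Let $c'\in O'$. By the definition of $J$ and Lemma~\ref{lemdense}, for each $g$ there is an $f$ with domain in $O'$ such that $gf\in R$. An element has only finitely many components, so $N_R$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmartin}]
It remains to show that $\Sh_J(\C')$ is not hypercomplete. For each $c\in O'$ choose a proper covering sieve $R_c\subset h\C(-,c)$. Consider the presheaf of vector spaces
\[Y=\bigoplus_{c\in O'}\Q[h\C(-,c)]/\Q[R_c]\]
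on $h\C$. Every section of $Y$ is $J$-locally zero. For $c\in O'$, the identity of $c$ defines a non-zero vector $v_c\in Y(c)$. For each arrow $f\colon c'\to c$ between objects of $O'$, choose a linear map $\lambda_f\colon Y(c)\to Y(c')$ with $\lambda_f(v_c)=v_{c'}$. Put $\lambda_f=0$ for all other arrows.

Extend $M=\bigoplus_{j\in\Z}Y[j]$ from $\C$ to $\C'$ by letting $\gamma_f$ be the sum of the maps $\lambda_f\colon Y(c)[j][n]\to Y(c')[j+n]$. No $\gamma_w$ kills $v_c$, and $O'\neq\emptyset$ by Lemma~\ref{lemdense}. So $M$ is not negligible, and its sheafification $M'$ is non-zero by Lemma~\ref{lemnegl}. On the other hand, the homotopy sheaves of $M'$ are the sheafifications of $\pi_jM=Y$, and these vanish. Hence all the sheaves of spaces $\Omega^\infty(M'[j])$ are $\infty$-connected, and at least one is not contractible.
\end{proof}

\begin{example}
The monoid $\{1,e\}$ with $e^2=e$ is not Artinian. So there is an $\infty$-category which is not tame and whose homotopy category has one object and two arrows. Any small $\infty$-category whose homotopy category has just one arrow is tame.
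\end{example}

\subsection{A finite example}

\begin{proposition}\label{propfinite}
There is a finite ordinary category with three objects which is not tame.
\end{proposition}
\begin{proof}
Let $\mathcal{F}$ have a zero object $0$ and two further objects $m$ and $a$. Its arrows, besides identities and zero maps, are
\[s\colon m\to a,\qquad r\colon a\to m,\qquad sr\colon a\to a,\]
subject to $rs=0$. The non-identity arrows into $m$ form a sieve $R$, generated by $r$. Together with the maximal sieves it forms a Grothendieck topology $J$.

The map $s\colon ym\to ya$ is injective. Evaluating at the three objects shows that $r$ identifies $R$ with the pushout $ya\sqcup_{ym}y0$, which is therefore a homotopy pushout. So a presheaf $F$ is a $J$-sheaf if and only if
\begin{equation}\label{eqfinite}
F(m)\longrightarrow F(a)\times_{F(m)}F(0),
\end{equation}
formed with $r^\ast$ and $s^\ast$, is an equivalence.

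Let $V$ be the presheaf of vector spaces $\Q[ya]/\Q[y0]$. Then $V(0)=0$, $V(m)$ has basis $\{s\}$, and $V(a)$ has basis $\{1_a,sr\}$. The sequence
\[0\to V(m)\xrightarrow{r^\ast}V(a)\xrightarrow{s^\ast}V(m)\to 0\]
is exact. Let $N$ be the unbounded complex with $V$ in every degree and differential given by postcomposition with $sr$. By the exact sequence, $F=\Omega^\infty N$ satisfies (\ref{eqfinite}).

The complex $N(a)$ is exact, while $N(m)$ has zero differential. So $F(a)$ and $F(0)$ are contractible, and $F(m)$ is not. Every object is covered by $a$ and $0$, so $F$ is a non-trivial $\infty$-connected $J$-sheaf.
\end{proof}

\section{The topology of effective epimorphisms}\label{secgeo}

Let $\E$ be an $\infty$-topos. A sieve on $X\in\E$ is $\Geo$-covering if it contains a small family $X_i\to X$ such that $\coprod X_i\to X$ is an effective epimorphism. Suppose that $\Phi\colon\E\to\X$ is a left exact functor to an $\infty$-topos which preserves such families. Then $\Map(\Phi(-),Z)$ is a $\Geo$-sheaf for each $Z\in\X$, by descent in $\X$. We will obtain Theorem~\ref{thmgeo} from two such functors which differ only on large objects.

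As target we use the tangent $\infty$-topos $T\E$. Its objects are pairs $(X,E)$ with $X\in\E$ and $E$ a spectrum object of $\E_{/X}$. It is equivalent to the $\infty$-category of excisive functors from finite pointed spaces to $\E$, and hence is an $\infty$-topos \cite[Remark 6.1.1.11, Proposition 7.3.1.10]{ha}. Finite limits in $T\E$ are formed by taking the limit of the bases and then the limit of the pulled back spectrum objects. It follows that the subobjects of $(X,E)$ are the pairs $(X',E|_{X'})$ for subobjects $X'$ of $X$. So a family of maps in $T\E$ is jointly effective epimorphic if and only if its underlying family in $\E$ is.

\begin{lemma}\label{lemD}
For every infinite cardinal $\kappa$ there is a left exact functor $Q_\kappa\colon\Spc_\ast\to\Sp$ such that, naturally in $X$, the group $\pi_jQ_\kappa(X)$ is the group of all functions
\[\kappa\longrightarrow\colim_N\prod_{n\geq N}\pi_{n+j}(X)\]
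modulo the subgroup of functions which take fewer than $\kappa$ values.
\end{lemma}
\begin{proof}
The spaces $\colim_N\prod_{n\geq N}\Omega^{n-k}X$, for $k\geq 0$, form an $\Omega$-spectrum $Y(X)$. It is left exact in $X$, and $\pi_jY(X)=\colim_N\prod_{n\geq N}\pi_{n+j}(X)$. Let $Q_\kappa(X)$ be the cofiber of
\[\colim_{\sim}Y(X)^{\kappa/\sim}\longrightarrow Y(X)^\kappa,\]
where $\sim$ runs over the directed set of equivalence relations on $\kappa$ with fewer than $\kappa$ classes. This is an exact functor of $Y(X)$, and it has the stated homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgeo}]
Let $\C\to\E$ be given. Present $\E$ as a subtopos of $\hat{\mathcal{B}}$ with reflector $L$. Choose an infinite cardinal $\kappa$ larger than the cardinality of $\prod_n\pi_n(X(U),x)$ for all $X$ in the image of $\C$, all $U\in\mathcal{B}$ and all $x\in X(U)$.

The functor $\Spc\to T\Spc$ which equips a space $X$ with the family of spectra $x\mapsto Q_\kappa(X,x)$ is left exact. Applying it pointwise and then applying $L$, we obtain a left exact functor
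\[\Phi\colon\E\subseteq\hat{\mathcal{B}}\longrightarrow\mathrm{Fun}(\mathcal{B}^{op},T\Spc)\simeq T\hat{\mathcal{B}}\longrightarrow T\E\]
over $\E$. Let $\Phi_0(X)=(X,0)$. Both functors preserve jointly effective epimorphic families, and there is a natural map $\Phi\to\Phi_0$. By the choice of $\kappa$ and Lemma~\ref{lemD}, it is an equivalence on the image of $\C$.

We show that it is not an equivalence everywhere. Let $A$ be an abelian group with a bijection $\kappa\to A$. Let $X=\prod_{n\geq 1}K(\underline{A},n)\in\E$, where $\underline{A}$ is the constant sheaf. The maps $A\to\pi_n(X(U))$ are natural in $U$, and they are injective whenever $[U]$ is not initial. They turn the bijection into a global section $\sigma$ of the presheaf $U\mapsto\pi_0Q_\kappa(X(U),\ast)$. By Lemma~\ref{lemD}, $\sigma$ is non-zero at every $U$ for which $[U]$ is not initial. So $L$ takes the equalizer of $\sigma$ and $0$ to the initial object. As $\E$ is non-trivial, $\sigma$ remains non-zero after applying $L$. Therefore the spectrum object of $\Phi(X)$ is non-zero at the base point, and $\Phi(X)\to\Phi_0(X)$ is not an equivalence.

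By the Yoneda lemma there is $Z\in T\E$ such that
\[\Map(\Phi_0(-),Z)\longrightarrow\Map(\Phi(-),Z)\]
is not an equivalence at $X$. This is a map of $\Geo$-sheaves whose restriction to $\C$ is an equivalence.
\end{proof}

\begin{remark}
It is also asked in \cite[Section 6]{stenzel} whether the classical factorization of a geometric morphism into a comonadic one followed by an embedding carries over to $\infty$-toposes. Parametrized objects show quickly that it does not. (One can also extract this from the failure of proper descent in \cite{haine}.)

For a presentable stable $\infty$-category $\mathcal{A}$, the pairs of a space $X$ and a functor $X\to\mathcal{A}$ form an $\infty$-topos \cite{hoyois}. Base change along $\Z\to R=\Z[1/2]\times\mathbb{F}_2$ is conservative on derived $\infty$-categories. So it induces a geometric morphism $f$ with conservative inverse image between the associated $\infty$-toposes. In any factorization of $f$ as above, the embedding would be an equivalence, so $f$ would be comonadic. Then $(\ast,\Z)$ would be the limit of its cobar resolution $(\ast,R^{\otimes(\bullet+1)})$. But that limit has $(\ast,\Z[1/2])$ as a retract.
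\end{remark}

\begin{thebibliography}{99}
\bibitem{abfj} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{Left-exact localizations of $\infty$-topoi I: Higher sheaves}, Advances in Mathematics \textbf{400} (2022).
\bibitem{as} M.~Anel and C.~Leena Subramaniam, \emph{Small object arguments, plus-construction, and left-exact localizations}, arXiv:2004.00731.
\bibitem{bass} H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Transactions of the AMS \textbf{95} (1960), 466--488.
\bibitem{cm} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Inventiones Mathematicae \textbf{225} (2021), 981--1076.
\bibitem{dhi} D.~Dugger, S.~Hollander and D.~Isaksen, \emph{Hypercovers and simplicial presheaves}, Mathematical Proceedings of the Cambridge Philosophical Society \textbf{136} (2004), 9--51.
\bibitem{haine} P.~Haine, \emph{Descent for sheaves on compact Hausdorff spaces}, arXiv:2210.00186.
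\bibitem{hoyois} M.~Hoyois, \emph{Topoi of parametrized objects}, Theory and Applications of Categories \textbf{34} (2019), 243--248.
\bibitem{ky} M.~Kalck and D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Advances in Mathematics \textbf{301} (2016), 973--1021.
\bibitem{lind} B.~Lindenhovius, \emph{Grothendieck topologies on a poset}, arXiv:1405.4408.
\bibitem{ha} J.~Lurie, \emph{Higher algebra}, September 2017.
\bibitem{htt} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.
\bibitem{marques} J.~Marqu\`es, \emph{A criterion for categories on which every Grothendieck topology is rigid}, preprint, 2024.
\bibitem{rezk} C.~Rezk, \emph{Toposes and homotopy toposes (version 0.15)}, 2010.
\bibitem{rss} E.~Rijke, M.~Shulman and B.~Spitters, \emph{Modalities in homotopy type theory}, Logical Methods in Computer Science \textbf{16} (2020), no.~1.
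\bibitem{stenzel} R.~Stenzel, \emph{Notions of $(\infty,1)$-sites and related formal structures}, arXiv:2306.06619.
\end{thebibliography}
\end{document}
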